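\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bIs}{\mathbf{I}_{\rm s}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\bPh}{\mathbf{\Phi}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}

\begin{document}

\title[Geometric angular-momentum pump]{Geometric and quantized pumping of
angular momentum by kicked scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnetic dipoles scattered by a periodically kicked, spatially confined field
are known from numerical work to carry a pure spin current at isolated
parameter values. We obtain the currents of this model in closed form for
fields of arbitrary shape. If both reservoirs are uniformly filled up to an
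explicit threshold momentum, the mass current is exactly zero. The spin
current is then a line integral along the loop that the field traces as a
function of position, whether or not the scattering is chaotic. It is
quantized for loops that reverse the field at a pulse area of $2\pi$. Fields
of this kind can separate the spins of any unpolarized ensemble almost
perfectly, and for degenerate reservoirs they approach the least power that
any Hamiltonian pump needs. For quantum particles of any spin we prove the
same current formula, with errors smaller than every inverse power of the
Fermi momentum. Spin-$\frac12$ fermions then transport one $\hbar$ per kick and
no charge, with a single driving parameter and without an energy gap.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Pumps are understood far better under slow than under fast driving. In the
adiabatic regime, the transported charge is a geometric property of a loop in
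parameter space \cite{BTP94,Bro98}, and it can be a topological integer
\cite{Tho83}. The same ideas apply to spin \cite{MCM02,TBB02}. Such a loop
requires at least two parameters varied out of phase. Under fast and strong
driving one parameter is enough \cite{DGS03,CDS12}, but the current then
depends on all the details of an inelastic, often chaotic, scattering process
and usually has to be computed numerically.

Dittrich and Dubeibe \cite{DD08} introduced a pump for angular momentum in this
second regime: a magnetic dipole moving through a confined field that is
switched on in periodic kicks. Their simulations showed that the mass current
changes sign as parameters are varied, leaving a pure angular-momentum current
at its zeros. They later found the same behaviour for spin $\frac12$
\cite{DD15}. Pure spin currents in other non-adiabatic pumps have likewise been
obtained by tuning \cite{RF&14,EB&26}, and in Zeeman ratchets by imposing a
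symmetry \cite{SBR07}. For the kicked dipole, this leaves open how large the
spin current is, whether it can be pure without tuning or symmetry, and how
much energy it costs.

Quantized pumping has so far relied on other resources. Topological spin pumps
\cite{FK06,MMB10} cycle a gapped chain through two parameters, and their
non-adiabatic extension requires the frequency to stay below the gap
\cite{DL&15}. Fast quantized transport of particles has been achieved with
specially designed multi-parameter cycles \cite{MC22}, with multi-step drives
of lattices \cite{TB&16,BHZ17}, and with a single gate that loads and empties
a quantum dot \cite{KK&08}. As to the cost, Avron, Elgart, Graf and Sadun
\cite{AEGS01,AEGS04} bounded the dissipation from below by the square of the
current, and characterized the adiabatic pumps that attain the bound. Related
bounds for periodically driven conductors are given in \cite{PF&21}.

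In this paper we keep the Hamiltonian of \cite{DD08} and allow the field to
have any shape. Several ingredients come from earlier work. Liouville's theorem
has been used to determine currents without solving the chaotic dynamics in
ratchets \cite{SO&01}, and to describe classical adiabatic pumps
\cite{AEGS04}. The relation between the winding of a phase and the transferred
charge is familiar from voltage pulses \cite{LLL96}. That a kicked spin
recovers its Floquet operator when the pulse area grows by a full turn is
exploited in the exotic holonomies of Tanaka and Cheon \cite{TC15,TC26}.

Our central result is that the kicked pump obeys a geometric law of its own, in
which \emph{position} takes the place of the pumping time. Specifically,
(\emph{i}) for reservoirs filled uniformly up to a threshold, the mass current
vanishes for every field, and the spin current is given exactly by a loop
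integral. This includes fields for which we prove that the scattering is
chaotic. (\emph{ii}) If the kicks conserve one spin component, the spin current
is quantized. (\emph{iii}) Suitable fields of that class realize, to any
desired accuracy and for any unpolarized ensemble, the complete separation of
spins that appears in \cite{DD08} as an idealized scheme. (\emph{iv}) For
degenerate reservoirs they come arbitrarily close to the minimal dissipation.
(\emph{v}) The geometric law and the quantization hold for quantum particles of
every spin at large Fermi momentum. We are not aware of an earlier quantized
spin pump for free particles with a single, time-symmetric drive. All results
are derived analytically.

Section \ref{model} sets up the model and introduces the loop integral. In
section \ref{chaos} we construct the scattering map and show that any loop
integral is compatible with chaotic scattering. Classical transport and
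dissipation are treated in section \ref{transport}, their quantum counterparts
in section \ref{quantum}. Section \ref{conc} summarizes the results and their
limits.

\section{A kicked dipole in a field of arbitrary shape}\label{model}

\subsection{Basic setup}

A particle with position $x$, momentum $p$ and angular momentum $\bs$ (``spin'')
is governed by the Hamiltonian of \cite{DD08},
\begin{equation}\label{ham}
H=\frac{p^2}{2}-\bB(x)\cdot\bs\sum_{n=-\infty}^{\infty}\delta(t-n).
\end{equation}
The mass, the gyromagnetic ratio, the period and $|\bs|$ are set to unity, and
the Lorentz force is neglected as in that work. The field $\bB$ is any smooth
vector function supported in $[-a,a]$. Its modulus is the pulse area, that is,
the angle by which a kick turns the spin. The entire profile is multiplied by
one function of time, so there is a single driving parameter.

We write $\dd\sigma$ for the normalized area element on the unit sphere and
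$\langle\cdot\rangle$ for the corresponding average. Thus
$\langle\bs\rangle=0$ and $\langle s_is_j\rangle=\delta_{ij}/3$. Moreover,
$m=s_z$ is uniformly distributed in $[-1,1]$.

\subsection{Discrete-time dynamics}

During a kick the position is frozen, while $\dot\bs=\bs\times\bB$ and
$\dot p=\bB'\cdot\bs$ act for a unit of rescaled time. Denote by $\bB\times$
the matrix of the vector product with $\bB$. The spin is rotated by
$R=\exp(-\bB\times)$. Expressing the intermediate spin through its final value
and integrating the force, we obtain the map from just before one kick to just
before the next,
\begin{equation}\label{map}
\fl \bs_{n+1}=R(x_n)\bs_n,\qquad
p_{n+1}=p_n+\bOm(x_n)\cdot\bs_{n+1},\qquad
x_{n+1}=x_n+p_{n+1},
\end{equation}
where
\begin{equation}\label{omega}
\bOm(x)=\int_0^1\dd u\,\exp(-u\,\bB\times)\,\bB'(x).
\end{equation}
Being composed of a rotation and two shears, the map preserves
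$\dd x\,\dd p\,\dd\sigma$. If $\bB=\beta\bn$ with $|\bn|=1$, the integral gives
\begin{equation}\label{polar}
\bOm=\beta'\bn+\sin\beta\;\bn'-(1-\cos\beta)\;\bn\times\bn'.
\end{equation}

The quantum kick is $K(x)=\exp({\rm i}\bB(x)\cdot\bS)$, with spin matrices
$\bS$ and $\hbar=1$. The formula for the derivative of a matrix exponential
shows that the same vector governs both kicks,
\begin{equation}\label{mc}
R'R^{-1}=-\bOm\times,\qquad K'K^\dagger={\rm i}\,\bOm\cdot\bS .
\end{equation}

\subsection{Loops in field space}\label{loops}

As $x$ crosses the scattering region, $\bB(x)$ leaves the origin and returns to
it. The quantity that will control transport is
\begin{equation}\label{phi}
\bPh=\int\dd x\,\bOm(x).
\end{equation}
Since $\bOm$ is linear in $\bB'$, this is a line integral along the loop. It
does not depend on how the loop is parameterized by $x$. For weak fields,
$\bPh=-\frac12\oint\bB\times\dd\bB+O(B^3)$ is the enclosed vector area, up to
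its sign. An excursion in a fixed direction contributes nothing. In particular,
$\bPh=0$ for the field used in \cite{DD08,DD15}, which consists of two such
excursions, along $y$ and along $z$, on adjacent intervals.

It suffices to let these two components overlap. Suppose the field grows from
$0$ to $A\be_z$, turns through $A\be_y$ to $-A\be_z$ at constant modulus, and
then decays to $0$. By (\ref{polar}), each straight part contributes $A\be_z$.
On the arc, $\int\dd\bn=-2\be_z$ and $\int\bn\times\dd\bn=-\pi\be_x$. Hence
\begin{equation}\label{halfdisc}
\bPh=2(A-\sin A)\,\be_z+\pi(1-\cos A)\,\be_x .
\end{equation}
At $A=2\pi w$, with $w$ a positive integer, the arc exerts no force at all: a
full turn of the spin has no effect, whatever its axis. The field is reversed
without disturbing the particle, and the two straight parts push it in the
\emph{same} direction.

\subsection{Symmetry considerations---axial fields}\label{axial}

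We call a field \emph{axial} if $\bOm=\theta'(x)\be_z$, and choose $\theta=0$
for $x\le-a$. By (\ref{mc}), $R$ is then a rotation about $\be_z$ and
$K=\exp({\rm i}\theta S_z)$. Every complete kick conserves $m$, although $m$
may change in the course of the kick. The orbital motion reduces to
\begin{equation}\label{redmap}
p_{n+1}=p_n+m\theta'(x_n),\qquad x_{n+1}=x_n+p_{n+1}.
\end{equation}
For $x\ge a$ the field vanishes, so $K=1$ there. Applied to spin $\frac12$, this
shows that
\begin{equation}\label{delta}
\bPh=\Delta\,\be_z,\qquad \Delta\equiv\theta(a)=4\pi w,\qquad w\in\mathbb{Z}.
\end{equation}

Conversely, let $\theta$ be any smooth function with $\theta=0$ for $x\le-a$,
$\theta=4\pi w$ for $x\ge a$, and $\theta=2\pi w$ on some interval, however
short. Put $\bB=\theta\be_z$ to the left of this plateau and
$\bB=(\theta-4\pi w)\be_z$ to its right. On the plateau, put
$\bB=2\pi w\,\bn(x)$, with $\bn$ turning smoothly from $\be_z$ to $-\be_z$.
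This field is smooth, supported in $[-a,a]$ and axial with the prescribed
$\theta$. A confined field can therefore imitate a kicked potential
$-m\theta(x)$ with a net step between the two leads.

\section{Chaotic scattering}\label{chaos}

\subsection{The scattering map}\label{scatmap}

We describe the free motion between two kicks as a \emph{flight} $(y,p,\bs)$
from $y$ to $y+p$. A flight is incoming if it crosses $x=-a$ to the right or
$x=a$ to the left. It is outgoing if it crosses $x=a$ to the right or $x=-a$ to
the left. A fast flight can be both. For given $p$, the starting points of the
flights through one of these edges fill an interval of length $|p|$. The
invariant measure therefore becomes the flux per period,
\begin{equation}\label{flux}
\dd y\,\dd p\,\dd\sigma=\dd E\,\dd\phi\,\dd\sigma,
\end{equation}
where $E=p^2/2$ and $\phi\in[0,1)$ is the phase of the crossing relative to the
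kicks.

An orbit that enters and never leaves stays in the set $|y|\le a$, $|p|\le2a$,
which has finite measure. The successive images of the incoming flights of such
orbits are disjoint and have equal measure, so this measure is zero. The same
argument applies backward in time. Up to null sets, scattering is thus a
measure-preserving bijection from incoming to outgoing flights.

\subsection{Repeller and deflection functions}\label{repeller}

Let the field contain a sector in which $\bB=\Lambda b(x)\be_z$. Here $b$ is a
smooth function of compact support with two non-degenerate critical points, and
the rest of the field vanishes on this support. Such a sector can be appended to
any field. It does not change $\bPh$, and it leaves an axial field axial. We
show that it makes the scattering chaotic in the following sense.

\emph{For large $\Lambda$ and every $|m|\ge\frac12$, the orbital motion has a
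hyperbolic repeller containing orbits for all sequences of two symbols.
Moreover, there is a Cantor set of incoming momenta whose orbits are trapped
forever. Each of them is a limit of transmitted as well as of reflected orbits
with diverging sojourn times.}

The argument is the anti-integrable construction of Aubry and Abramovici
\cite{AA90}. Choose disjoint closed intervals $J_1,J_2$ around the critical
points, and $c>0$, such that $|b''|\ge c$ on $J_i$ and $b'(J_i)\supset[-c,c]$.
Let $\ell=2a+2$ and $\Lambda\ge8\ell/c$, so that $|m|\Lambda c\ge4\ell\ge8$. As
long as the kicks occur in $J_1\cup J_2$, the value of $m$ is conserved and
(\ref{map}) is equivalent to
\begin{equation}\label{ai}
x_n=\left(b'|_{J_{i_n}}\right)^{-1}
\left(\frac{x_{n+1}-2x_n+x_{n-1}}{m\Lambda}\right),\qquad i_n\in\{1,2\}.
\end{equation}
For positions in $[-a-1,a+1]$, the argument on the right lies in $[-c,c]$. The
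right-hand side is a contraction in the supremum norm, with ratio at most
$4/(|m|\Lambda c)\le\frac12$. Hence every doubly infinite sequence $(i_n)$
determines exactly one orbit with $x_n\in J_{i_n}$. If two solutions share the
symbol $i_n$, their distances $d_n$ satisfy
\begin{equation}\label{cone}
6d_n\le d_{n+1}+d_{n-1}.
\end{equation}
The same inequality holds for infinitesimal displacements. It shows that
$d_{n-1}\le d_n$ implies $d_{n+1}\ge5d_n$, and likewise backward in time, which
is the cone condition for hyperbolicity.

Now fix $x_0\in[-a-1,-a)$ and impose (\ref{ai}) only for $n\ge1$. The
contraction yields an orbit that arrives from the left with
$p_{\rm in}=x_1-x_0$ and follows any prescribed infinite itinerary. If we impose
(\ref{ai}) only for $1\le n\le N$ and fix $x_{N+1}=\pm(a+1)$, we obtain an orbit
that leaves on the chosen side after $N$ kicks. For two of these orbits that
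share their first $N$ symbols, $d_0=0$ and (\ref{cone}) give
$d_1\le5^{-N}\ell$. The map from infinite itineraries to $p_{\rm in}$ is
therefore continuous. It is injective, since $x_0$ and $p_{\rm in}$ determine
the orbit, so its image is a Cantor set. The same estimate shows that
transmitted and reflected orbits accumulate at each of its points.

\section{Directed transport}\label{transport}

\subsection{Currents and power}

Both reservoirs emit unpolarized particles with the same phase-space density
$f\ge0$. It depends only on the energy, and we write $f(p)$ or $f(E)$ as
convenient, assuming $\int(1+E)f\,\dd E<\infty$. The density on an outgoing
flight is $g=f(p_{\rm in})$, where $p_{\rm in}$ is the momentum with which its
orbit entered. With $\alpha=+1$ for the right and $\alpha=-1$ for the left lead,
the mass current, the spin current and the absorbed power are
\begin{equation}\label{currents}
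(I,\ \bIs,\ P)=\sum_{\alpha=\pm1}\int\dd E\,\dd\phi\,\dd\sigma\,
\left(\frac{\alpha}{2},\ \frac{\alpha}{2}\,\bs,\ E\right)(g-f).
\end{equation}
The subtraction of $f$ does not affect the two currents. They are the amounts
carried from left to right per period. The normalized currents of \cite{DD08}
follow on multiplying by $2/\!\int\! f\,\dd E$.

\subsection{Geometric angular-momentum transport}\label{geometric}

We call the reservoirs degenerate if their low-lying states are uniformly
occupied, as in a Fermi sea. The precise condition involves the threshold
\begin{equation}\label{threshold}
p_*=2a+\max_x|\bOm(x)|.
\end{equation}

\emph{Let $\bB$ be arbitrary, and let $f(p)=f_0>0$ for $|p|\le p_*$. Then
\begin{equation}\label{law}
I=0,\qquad \bIs=\frac{f_0}{3}\,\bPh,\qquad
P=\frac{f_0\,p_{\rm F}}{3}\int\dd x\,|\bOm|^2,
\end{equation}
where $p_{\rm F}=\int f\,\dd p/(2f_0)$ is the effective Fermi momentum.}

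To prove this, we determine the outgoing density completely. Take an outgoing
flight $(y,p,\bs)$. Before the kick at $y$, the momentum was
$p_-=p-\bOm(y)\cdot\bs$. There are three cases.

(\emph{i}) If $|y|>a$, the flight is also incoming, and $p_{\rm in}=p=p_-$.

(\emph{ii}) If $|y|\le a$ and $|p_-|>2a$, the preceding position $y-p_-$ lies
outside $[-a,a]$. Again $p_{\rm in}=p_-$.

(\emph{iii}) If $|y|\le a$ and $|p_-|\le2a$, the past of the orbit may be
arbitrarily complicated. However, a particle with $|p_{\rm in}|>p_*$ still has
a speed above $2a$ after its first kick, and leaves without a second one. For
such a particle we would have $p_-=p_{\rm in}$, contradicting $|p_-|\le2a$.
Thus $|p_{\rm in}|\le p_*$ and $f(p_{\rm in})=f_0=f(p_-)$.

In all three cases,
\begin{equation}\label{outdens}
g(y,p,\bs)=f(p-u),\qquad u=\bOm(y)\cdot\bs .
\end{equation}
The difference $f(p-u)-f(p)$ vanishes unless $|y|\le a$ and $|p|>2a$, and every
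flight with these two properties is outgoing. By (\ref{flux}), the integrals in
(\ref{currents}) may therefore be extended over all $y$ and $p$, with
$\alpha=\sgn p$. Shifting the integration variable gives
\begin{eqnarray}
\int_{\alpha p>0}\dd p\,[f(p-u)-f(p)]=\alpha f_0u,\label{shift}\\
\int\dd p\,\frac{p^2}{2}\,[f(p-u)-f(p)]=f_0\,p_{\rm F}\,u^2 .
\end{eqnarray}
Finally, $\langle u\rangle=0$, $\langle\bs u\rangle=\bOm/3$ and
$\langle u^2\rangle=|\bOm|^2/3$. Integration over $y$ yields (\ref{law}).
Equation (\ref{shift}) also shows that both leads carry the same currents.

Thus a pure spin current requires neither tuning nor symmetry. For reservoirs
that are uniform beyond $|p|=2a$, it occurs on a whole $C^1$-open set of fields,
those with $\bPh\ne0$ and with $p_*$ inside the uniform range. Its value is
independent of the Fermi energy and of the shape of the Fermi edge. The chaotic
orbits of section \ref{repeller} are populated, but they only permute states of
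equal occupation. A kicked scalar potential of compact support would merely
raise the threshold: it adds to $u$ a spin-independent derivative, which drops
out of both currents.

For an axial field, we can apply (\ref{shift}) at fixed $m$. The particle
current at spin projection $m$, and the total spin current, are then
\begin{equation}\label{quantized}
j(m)=f_0\,m\Delta,\qquad \bIs=\frac{4\pi w}{3}\,f_0\,\be_z .
\end{equation}
The current is exactly quantized, whatever the profile $\theta(x)$. For the loop
(\ref{halfdisc}), an error in the amplitude $A=2\pi w$ changes the $z$-component
of $\bIs$ only in third order and the transverse component in second order,
while $I$ remains zero.

Uniform filling need not be exact. If $f$ is non-increasing, split it into
$\min\{f,f(p_*)\}$ and a remainder. The first part obeys (\ref{law}). The second
carries a flux of at most $[f(0)-f(p_*)]p_*^2/2$ per lead, which bounds both
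$|I|$ and $|\bIs-f(p_*)\bPh/3|$. For a Fermi function with chemical potential
$\mu$ and temperature $T$, this is exponentially small in $(\mu-p_*^2/2)/T$.

\subsection{Spin separation for arbitrary ensembles}\label{separation}

The ensembles studied in \cite{DD08,DD15} are not degenerate in this sense,
which is why currents appear there although $\bPh=0$. To cover all ensembles, we
use a \emph{ramp}. By this we mean an axial field with $w\ge1$ for which
$\theta'$ is non-negative and even, and
\begin{equation}\label{eps}
\epsilon\equiv\frac14\int\dd x\,|\theta'''|<\frac12 .
\end{equation}
Stretching a profile by a factor $L$ divides $\epsilon$ by $L^2$, so $\epsilon$
can be made arbitrarily small.

\emph{For a ramp and any $f$, we have $I=0$ and $\bIs=I_{\rm s}\be_z$, with
\begin{eqnarray}
\fl \int_0^1\dd m\,m\int_0^{m\Delta/(1+\epsilon)}f\,\dd E\ \le\ I_{\rm s}\ \le\
\int_0^1\dd m\,m\int_0^{m\Delta/(1-\epsilon)}f\,\dd E,\label{rampcur}\\
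\fl |P-\Delta I_{\rm s}|\le\frac{4\epsilon}{1-2\epsilon}
\int_0^\infty(E+\Delta)f\,\dd E.\label{ramppow}
\end{eqnarray}
If $f=f_0$ for $E\le\Delta/(1-\epsilon)$, then (\ref{quantized}) holds exactly.}

The map (\ref{redmap}) is invariant under $(x,p,m)\to(-x,-p,-m)$. Hence
$j(-m)=-j(m)$, which gives $I=0$ and $I_{\rm s}=\int_0^1m\,j(m)\,\dd m$. The
transverse spin currents vanish because the azimuth of $\bs$ stays uniformly
distributed. We may now take $m>0$. The momentum then never decreases, so all
particles from the left are transmitted, and
\begin{equation}\label{refl}
j(m)=\int_0^\infty\dd E\,f(E)\,r_m(E),
\end{equation}
where $r_m$ is the reflection probability for particles from the right.

To find $r_m$, we use a modified energy of the kind known from the leapfrog
integrator \cite{HLW06},
\begin{equation}
h_n=\frac12\,p_np_{n+1}-m\theta(x_n).
\end{equation}
It equals $E$ in the left lead and $E-m\Delta$ in the right one. By
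(\ref{redmap}),
\begin{equation}
\fl h_{n+1}-h_n=m\left[(x_{n+1}-x_n)\frac{\theta'(x_n)+\theta'(x_{n+1})}{2}
-\int_{x_n}^{x_{n+1}}\theta'\,\dd x\right].
\end{equation}
The bracket is the error of the trapezoidal rule. Its modulus is at most
$p_{n+1}^2/8$ times the integral of $|\theta'''|$ over the flight. Consequently,
during a passage in one direction with kinetic energies at most $E$, the
quantity $h_n$ changes by at most $\epsilon E$.

A particle entering from the right with energy $E$ slows down for as long as it
moves to the left. If it is transmitted, it ends with $h_n>0$, so
$E-m\Delta+\epsilon E>0$. If it is reflected, there is a kick with
$p_n<0\le p_{n+1}$. There $h_n\le0$, so $E-m\Delta-\epsilon E\le0$. It follows
that
\begin{equation}\label{window}
\fl r_m(E)=1\quad\mbox{for }E<\frac{m\Delta}{1+\epsilon},\qquad
r_m(E)=0\quad\mbox{for }E>\frac{m\Delta}{1-\epsilon},
\end{equation}
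which proves (\ref{rampcur}). By (\ref{refl}) and (\ref{window}), the current
does not depend on $f$ above $\Delta/(1-\epsilon)$. If $f$ is constant up to
that energy, we may extend it as a constant up to $p_*$ and use
(\ref{quantized}).

As to the power, each orbit makes at most two passages, and its kinetic energy
never exceeds $E_{\max}=\max\{E_{\rm in},E_{\rm out}\}$. If it enters from the
side $\alpha_{\rm in}$ and leaves on the side $\alpha$, then
\begin{equation}
\left|E_{\rm out}-E_{\rm in}-\frac{m\Delta}{2}(\alpha-\alpha_{\rm in})\right|
\le2\epsilon E_{\max}.
\end{equation}
In particular, $E_{\max}\le(E_{\rm in}+\Delta)/(1-2\epsilon)$. We integrate over
the incoming flux of both leads. The term with $\alpha_{\rm in}$ averages to
zero and the term with $\alpha$ gives $\Delta I_{\rm s}$, which proves
(\ref{ramppow}).

In the ideal scheme of \cite{DD08}, all particles with $m>0$ leave to the right
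and all those with $m<0$ to the left. A particle can violate this rule only if
it runs against the force, as half of them do, and if
$|m|\le(1+\epsilon)E/\Delta$. The fraction leaving on the wrong side is
therefore at most
\begin{equation}\label{wrong}
\frac{(1+\epsilon)\bar E}{8\pi w},
\end{equation}
where $\bar E$ is the mean energy of the incoming flux. This tends to zero as
$w$ grows. For incoming momenta spread uniformly over $|p_{\rm in}|\le1$, the
range used in \cite{DD15}, we have $\bar E=1/6$. Every ramp then sorts more than
$99\%$ of the particles correctly, already for $w=1$.

\subsection{Minimal dissipation}\label{dissipation}

The separation of spins has a price, and \cite{DD08} raises the question of its
thermodynamics. The following bound is the counterpart, for a classical spin, of
the one in \cite{AEGS01}.

\emph{Let $f$ be non-increasing, with $f(0)=f_0$. Every pump whose scattering
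map preserves the measure (\ref{flux}), with any number of driving parameters,
satisfies
\begin{equation}\label{bound}
P\ge\frac{I^2+3|\bIs|^2}{f_0}.
\end{equation}
For degenerate reservoirs, ramps attain this bound in the limit $\epsilon\to0$.}

First let $f=1$ for $E<\mu$ and $f=0$ otherwise, so that $0\le g\le1$. For a
number $\nu$ and a vector $\mathbf{v}$, put $u=\alpha(\nu+\mathbf{v}\cdot\bs)$.
Since the particle number is conserved,
\begin{equation}
\fl P-2\nu I-2\mathbf{v}\cdot\bIs=\sum_\alpha\int\dd E\,\dd\phi\,\dd\sigma\,
(E-\mu-u)(g-f).
\end{equation}
The integrand can be negative only for $E$ between $\mu$ and $\mu+u$, where it
is at least $-|E-\mu-u|$. The integral over $E$ is thus at least $-u^2/2$, and
the whole expression is at least $-(\nu^2+|\mathbf{v}|^2/3)$. A general
non-increasing $f$ is a superposition of such steps with total weight $f_0$. By
linearity,
\begin{equation}
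P-2\nu I-2\mathbf{v}\cdot\bIs\ge-f_0\left(\nu^2+|\mathbf{v}|^2/3\right).
\end{equation}
The choice $\nu=I/f_0$, $\mathbf{v}=3\bIs/f_0$ gives (\ref{bound}).

Now let $f=f_0$ up to some energy above $\Delta$. For small $\epsilon$, a ramp
has $I_{\rm s}=f_0\Delta/3$ exactly, and (\ref{ramppow}) becomes
$P=3I_{\rm s}^2/f_0+O(\epsilon)$. No Hamiltonian pump can therefore deliver this
spin current more cheaply than the limit reached by the kicked dipole.

\section{The quantum spin pump}\label{quantum}

\subsection{Currents in the kicked Fermi sea}

We now consider non-interacting fermions of spin $S$. The Floquet operator is
$W=UK$, with $U=\exp(-{\rm i}H_0)$ and $H_0=p^2/2$. As in the partition-free
approach to transport \cite{Cin80}, we start from the Fermi sea $\rho_0$, the
projector onto $|p|<p_{\rm F}$, and switch on the drive. After $N$ kicks the
one-particle density matrix is $\rho_N=W^N\rho_0W^{-N}$. For a Hermitian spin
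matrix $Q$, the mean transfer per kick and the mean power are
\begin{equation}\label{qdef}
\fl I_Q=\frac{1}{2N}\,{\rm Tr}\left[(\rho_N-\rho_0)\,Q\sgn x\right],\qquad
P=\frac1N\,{\rm Tr}\left[(\rho_N-\rho_0)H_0\right].
\end{equation}
The existence of these traces is shown below. We write tr for the trace over
spin alone, and $c_S={\rm tr}\,S_z^2=S(S+1)(2S+1)/3$.

\emph{Fix $S$, $Q$, numbers $\eta,M>0$, and a smooth field shape $\mathbf{b}$
supported in $[-1,1]$. Let $\bB(x)=\mathbf{b}(x/a)$, with $a\ge1$ and
$p_{\rm F}\ge(2+\eta)a$. Then
\begin{eqnarray}
I_Q=\frac{1}{2\pi}\,{\rm tr}(Q\,\bPh\cdot\bS)+O(p_{\rm F}^{-M}),\label{qlaw}\\
P=\frac{c_S\,p_{\rm F}}{2\pi}\int\dd x\,|\bOm|^2+O(N^2p_{\rm F}^{-M}),
\label{qpow}
\end{eqnarray}
with constants independent of $a$, $p_{\rm F}$ and $N\ge1$.}

The choices $Q=1$ and $Q=S_x,S_y,S_z$ give $I=0$ and $\bIs=c_S\bPh/2\pi$, up to
the stated error. This is the classical law (\ref{law}) with $f_0/3$ replaced by
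$c_S/2\pi$. As (\ref{qlaw}) is uniform in $N$, it also holds for any long-time
limit of the current.

The next three subsections contain the proof. We abbreviate $k=p_{\rm F}$, write
$\|\cdot\|_r$ for the Sobolev norm of order $r$, and let $C$ denote constants
that are independent of $a$, $k$ and $N$.

\subsection{The excitation created by one kick}

Since $U$ commutes with $\rho_0$, we have the telescoping sum
\begin{equation}\label{tele}
\rho_N-\rho_0=\sum_{n=0}^{N-1}W^nU\,D\,U^\dagger W^{-n},\qquad
D=K\rho_0K^\dagger-\rho_0 .
\end{equation}
Let $\Pi$ project onto $p<0$, and let $D_0=K\Pi K^\dagger-\Pi$. The two Fermi
points contribute separately,
\begin{equation}\label{twopoints}
D={\rm e}^{{\rm i}kx}D_0\,{\rm e}^{-{\rm i}kx}
-{\rm e}^{-{\rm i}kx}D_0\,{\rm e}^{{\rm i}kx}.
\end{equation}
The kernel of $D_0$ is smooth, and its diagonal follows from (\ref{mc}):
\begin{equation}\label{kernel}
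\fl D_0(x,y)=\frac{K(x)K(y)^\dagger-1}{2\pi{\rm i}\,(x-y)},\qquad
D_0(x,x)=\frac{\bOm(x)\cdot\bS}{2\pi}.
\end{equation}
It vanishes when both arguments lie outside $[-a,a]$.

Let $Y$ be the interval $|x|\le(1+\eta/4)a$. Choose a smooth cutoff $\chi$ that
equals $1$ on $[-a,a]$ and is supported in the interior of $Y$. Then
$(1-\chi)D_0(1-\chi)=0$, so $D_0=Z+Z^\dagger$ with $Z=\chi D_0(1-\chi/2)$. The
kernel $Z(x,y)$ has compact support in $x$. Since it decays like $1/|y|$, as do
its derivatives, all of them are square integrable. We expand it in a Fourier
series in $x\in Y$, and multiply by a second smooth cutoff, supported in $Y$ and
equal to $1$ on the support of $\chi$. The coefficients decay faster than any
power of their index, in every Sobolev norm with respect to $y$. This gives
\begin{equation}\label{rankone}
Z=\sum_j|u_j\rangle\langle v_j|,\qquad
\sum_j\|u_j\|_r\|v_j\|_r\le C\quad\mbox{for each fixed }r,
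\end{equation}
where the $u_j$ are smooth spinors supported in $Y$. The bound is uniform in
$a$, because the expansion for $a>1$ follows from that for $a=1$ by a unitary
dilation, which does not increase Sobolev norms.

In particular, $D_0$ is of trace class. Its traces against spin matrices and
polynomials in $p$ can be computed by integrating kernels along the diagonal.

\subsection{Escape of the excitation}

Define $G_n=W^nU{\rm e}^{{\rm i}kx}$ and its free counterpart
$G_n^0=U^{n+1}{\rm e}^{{\rm i}kx}$. We claim that for smooth $u$ supported in
$Y$, and for all $n\ge0$,
\begin{equation}\label{escape}
\|(G_n-G_n^0)u\|+\|1_{x\le a}\,G_n^0u\|\le Ck^{-M}\|u\|_M .
\end{equation}
This is the quantum version of the statement that fast particles receive no
second kick.

Define $\delta>0$ by $1-2\delta=(2+\eta/4)/(2+\eta)$. Take a smooth function
$0\le\zeta\le1$ that is supported in $(-\delta,\delta)$ and equals $1$ near the
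origin. Replacing $u$ by $\zeta(p/k)u$ causes an error of at most
$Ck^{-M}\|u\|_M$. The free evolution
$\psi_t=U^t{\rm e}^{{\rm i}kx}\zeta(p/k)u$ of the truncated packet is
\begin{eqnarray}
\psi_t(x)=\frac{k}{2\pi}\int_Y\dd y\,u(y)\int\dd q\,\zeta(q)\,
{\rm e}^{{\rm i}\varphi(q)},\\
\varphi(q)=k[(1+q)x-qy]-k^2(1+q)^2t/2 .
\end{eqnarray}
For $x\le a$ and $y\in Y$ we have $x-y\le(1-2\delta)k-(a-x)$. For $t\ge1$ and
$|q|<\delta$, it follows that
\begin{equation}
\fl |\varphi'|=k\,[k(1+q)t-x+y]\ge k\,(\delta kt+a-x),\qquad
|\varphi''|=k^2t\le|\varphi'|/\delta ,
\end{equation}
and $\varphi'''=0$. Each integration by parts in $q$ thus gains a factor
$C/[k(\delta kt+a-x)]$. The length of $Y$ is at most $Ck$. After sufficiently
many integrations by parts, we obtain
\begin{equation}\label{nonstat}
\|1_{x\le a}\psi_t\|\le Ck^{-M}t^{-2}\|u\| .
\end{equation}
This bounds the second term in (\ref{escape}). For the first, we use
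\begin{equation}
W^n\psi_1-\psi_{n+1}=\sum_{t=1}^nW^{n-t}U(K-1)\psi_t .
\end{equation}
As $K-1$ is supported in $[-a,a]$ and has norm at most $2$, summing
(\ref{nonstat}) over $t$ proves the claim. The mirror image of (\ref{escape})
holds for $-k$.

\subsection{Evaluation of the traces}

Let $X_n=G_n^\dagger\,Q\sgn x\,G_n$. By (\ref{tele}) and (\ref{twopoints}), the
right Fermi point contributes $\sum_n{\rm Tr}[D_0X_n]$ to $2NI_Q$. We have
\begin{equation}
(X_n-Q)u=G_n^\dagger\left[Q\sgn x\,G_nu-G_nQu\right].
\end{equation}
Applying (\ref{escape}) to $u$ and to $Qu$, we see that both terms in the
bracket lie within $Ck^{-M}\|u\|_M$ of $QG_n^0u$. Since $X_n-Q$ is Hermitian,
(\ref{rankone}) gives
\begin{equation}
|{\rm Tr}[D_0(X_n-Q)]|\le2\sum_j\|v_j\|\,\|(X_n-Q)u_j\|\le Ck^{-M}.
\end{equation}
At the left Fermi point, $X_n$ is close to $-Q$ in the same sense, and this sign
cancels the one in (\ref{twopoints}). Therefore
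$I_Q={\rm Tr}[D_0Q]+O(k^{-M})$. Integrating the diagonal in (\ref{kernel}) proves
(\ref{qlaw}).

For the power, put $H_k=(p+k)^2/2$, so that $H_0G_n^0=G_n^0H_k$. Then
\begin{equation}\label{enerr}
\fl (G_n^\dagger H_0G_n-H_k)u=
G_n^\dagger\left[H_0(G_n-G_n^0)u-(G_n-G_n^0)H_ku\right].
\end{equation}
The function $H_ku$ is again supported in $Y$, so (\ref{escape}) bounds the
second term by $Ck^{2-M}\|u\|_{M+2}$. To control the first, note that
$\|p^rK\psi\|\le\|p^r\psi\|+C\|\psi\|_{r-1}$ and that $U$ commutes with $p$.
Induction on $r$ gives $\|G_nu\|_r\le C(k+n)^r\|u\|_r$, and the same holds for
$G_n^0$. Together with (\ref{rankone}), this shows that the trace defining $P$
exists. Using $\|H_0\psi\|^2\le\|\psi\|\,\|H_0^2\psi\|$ and (\ref{escape}), we
bound the first term in (\ref{enerr}) by $C(k+n)^2k^{-M/2}\|u\|_{M+4}$. Since
$M$ is arbitrary, summing over $j$, $n$ and the two Fermi points yields
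$P={\rm Tr}[DH_0]+O(N^2k^{-M})$.

The kernel of $D$ is $[K(x)K(y)^\dagger-1]\sin k(x-y)/[\pi(x-y)]$. Applying
$-\frac12\partial_x^2$ and setting $y=x$, we find
\begin{equation}
\fl {\rm Tr}[DH_0]=-\frac{k}{2\pi}\int\dd x\,{\rm tr}(K''K^\dagger)
=\frac{k}{2\pi}\int\dd x\,{\rm tr}(K'K'^\dagger)
=\frac{c_Sk}{2\pi}\int\dd x\,|\bOm|^2 ,
\end{equation}
which completes the proof of (\ref{qpow}).

\subsection{Quantized spin transport}

For an axial field, let $Q$ project onto the eigenvalue $m$ of $S_z$. By
(\ref{qlaw}), the number of particles of this species transferred per kick is
the integer $m\Delta/2\pi=2wm$, up to $O(p_{\rm F}^{-M})$. To the same accuracy,
\begin{equation}\label{qquant}
I=0,\qquad \bIs=2w\,c_S\,\be_z .
\end{equation}
For $S=\frac12$ and $w=1$, each kick sends one particle with spin up to the
right and one with spin down to the left. It transfers an angular momentum
$\hbar$ and no charge. The two species respond as they would to opposite voltage
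pulses of one flux quantum \cite{LLL96}, although no field reaches the leads.

These currents persist at finite temperature. A Fermi distribution with
$\mu=p_{\rm F}^2/2$ is a mixture of sharp seas. Those with Fermi momentum below
$p_{\rm F}/2$ have total weight at most $\exp(-3\mu/4T)$, and their currents are
bounded by the trace norm of $D_0$ times $\|Q\|$. For $p_{\rm F}\ge2(2+\eta)a$,
the additional error in (\ref{qlaw}) is therefore $O(\exp(-3\mu/4T))$.

At zero temperature, a channel that carries the particle current $j$ dissipates
at least $\pi j^2$ \cite{AEGS01}. Summed over both leads and all $m$, the minimal
power for the currents above is $c_S\Delta^2/2\pi$. The ratio of the leading term
of (\ref{qpow}) to this minimum is
\begin{equation}\label{ratio}
\frac{p_{\rm F}}{\Delta^2}\int\dd x\,\theta'^2 .
\end{equation}
By shortening the plateau and the rounded corners, we can choose a shape with
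$\int\theta'^2\,\dd x\le(1+\eta)\Delta^2/2a$. For $p_{\rm F}=(2+\eta)a$, the
ratio is then at most $(1+\eta)(1+\eta/2)$. The quantum pump is thus arbitrarily
close to optimal if the field rises almost linearly over the distance travelled
at the Fermi velocity in one period. This holds at large $p_{\rm F}$, for any
number of kicks bounded by a fixed power of $p_{\rm F}$.

\section{Conclusion}\label{conc}

The pure spin currents of the kicked dipole need not be sought at isolated
parameter values. With degenerate reservoirs they are the rule, and their
magnitude and polarization are fixed by a loop integral, however irregular the
scattering below the Fermi level may be. A closed curve is still needed, as in
adiabatic pumping, but it is laid out in space. This is why one time-dependent
parameter suffices. If the curve reverses the field where the pulse acts
trivially, the current is quantized. Such fields can also separate spins almost
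completely and work arbitrarily close to the least possible power. The extension
to spin $\frac12$, anticipated in \cite{DD08} and observed numerically in
\cite{DD15}, becomes an explicit formula valid for every spin.

The results have been derived for the idealized Hamiltonian (\ref{ham}), with
instantaneous kicks and without interactions or a Lorentz force. We have not
estimated the corrections due to a finite pulse duration. For general fields and
reservoirs that are not uniform below the threshold, we have no closed formula,
and the sensitive dependence on parameters found in \cite{DD08} belongs to that
regime. In the quantum case, the currents are controlled for all times, but the
power only for polynomially many kicks. Its stationary value, and the noise of
the quantized current, remain to be determined.

\end{document}
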